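\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Nonlinear Dirac Dynamics in 2D Hexagonally Packed Granular Lattices:\\ Derivation, Validity and a Sharp Precompression Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wavepackets at the Dirac points of a statically compressed hexagonal lattice of Hertzian beads are analyzed at the amplitude where nonlinearity competes with conical diffraction. Their envelopes obey a cubic Dirac system coupled to the equations of linear elasticity, with explicit coefficients. Whether this system robustly describes the lattice is decided by the ratio of the static overlap $\delta$ to the bead diameter $d$. For $\delta/d<(39-12\sqrt6)/73\approx0.1316$, error estimates are proved on the full diffraction time scale. From this value up to the limit $1/3$ of linear stability, every nonzero packet is proved to be unstable. Perturbations smaller than any prescribed power of the amplitude then become comparable to the packet, both pointwise and in energy, before diffraction sets in. The threshold marks the onset of the resonant decay of a Dirac phonon into two phonons of half its frequency.
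\end{abstract}

\maketitle

\section{Introduction}

Conical diffraction, which goes back to Hamilton and Lloyd, occurs when a wavepacket is concentrated at a point where two dispersion surfaces touch in a cone. In media with honeycomb symmetry the envelope of such a packet solves a Dirac equation~\cite{ANZ}. This was proved for the linear Schr\"odinger equation by Fefferman and Weinstein~\cite{FW}, and for the cubic one by Arbunich and Sparber~\cite{AS}. Recent work includes a rigorous derivation for periodic Schr\"odinger equations with a linear band crossing~\cite{Danesi} and formal asymptotics for a kagome lattice with a cubic on-site force~\cite{WGP}. A nonlinear breakdown of Dirac dynamics has been reported in photonic lattices~\cite{BT}.

Chong, Kevrekidis, Ablowitz and Ma~\cite{CKAM} brought the subject to granular crystals. They located the Dirac points of a compressed hexagonal packing and formally derived a \emph{linear} Dirac system. In simulations at larger amplitude they saw the diffraction rings deform, while a non-oscillatory swell ran ahead of them. The derivation of a nonlinear Dirac system was left open there and in the review~\cite{review}.

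The difficulty is that the contact force has quadratic terms. For a packet of width $1/\e$, nonlinearity competes with diffraction at amplitude $\sqrt\e$. A direct Gronwall estimate then controls times of order $\e^{-1/2}$, whereas diffraction takes a time of order $\e^{-1}$. The justification results~\cite{Gian,HP,PS} for multidimensional lattices concern other regimes, namely interacting pulses and long waves. For continuous media it is known that resonant triads can invalidate envelope equations~\cite{Schneider,HS}. The closest general theory is that of Lu and Texier~\cite{LT}, which builds on~\cite{JMR}. They give a stability criterion for semilinear hyperbolic systems in the same scaling as ours. Their analysis uses a smooth spectral decomposition. This is unavailable here, since both the carrier wave and the mean field it generates sit at conical points.

In this paper we derive the nonlinear envelope system and decide its robust validity for every precompression $0<\delta/d<1/3$. The dividing value is
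\begin{equation}\label{crit}
\frac{\delta_c}{d}=\frac{39-12\sqrt6}{73}\approx0.1316 .
\end{equation}
The model is set up in Sec.~\ref{sec:model}. In Sec.~\ref{sec:disp} the dispersion relation is put in a form from which \eqref{crit} follows. The envelope system is derived in Sec.~\ref{sec:dirac}. Section~\ref{sec:trans} contains the two main results: validity for $\delta<\delta_c$ (Theorem 1) and breakdown for $\delta\ge\delta_c$ (Theorem 2). Open questions are collected in Sec.~\ref{sec:end}.

\section{Model and linearization}\label{sec:model}

Let $e_j=(\cos\vartheta_j,\sin\vartheta_j)$ with $\vartheta_1=0$, $\vartheta_{2,3}=\pm2\pi/3$, and let $\Lambda=\mathbb Ze_1+\mathbb Ze_2$. As in~\cite{CKAM}, neighboring beads of unit mass at distance $r$ repel with force $\gamma_H[d-r]_+^{3/2}$, and the equilibrium spacing is $d-\delta$. We measure the displacement $u(x,t)\in\R^2$, $x\in\Lambda$, in units of $\delta$, and time in units of $(3\gamma_H\sqrt\delta/2)^{-1/2}$. The equations of motion become
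\begin{equation}\label{model}
\ddot u+\sum_{j=1}^3D_j^*\nabla W_j(D_ju)=0,\qquad
W_j(z)=\frac4{15}\Big[1-\frac{|e_j+hz|-1}{h}\Big]_+^{5/2},\qquad h=\frac{\delta}{d-\delta}.
\end{equation}
Here $D_ju(x)=u(x+e_j)-u(x)$ and $D_j^*u(x)=u(x-e_j)-u(x)$. We use the parameters
\[
\kappa=\frac{2h}3,\qquad \rho=\frac{1+\kappa}{1-\kappa}=\frac{3d-\delta}{3d-5\delta},\qquad b=\frac h2+\frac{h^2}3,\qquad \omega_0^2=\frac92(1-\kappa).
\]
Throughout, $0<\delta/d<1/3$, that is, $1<\rho<2$. The value \eqref{crit} corresponds to $\rho^2=3/2$. All solutions below have small strains $D_ju$, so no contacts open or form.

Each $W_j$ is analytic near $0$. In terms of the components of $z$ along and across $e_j$, its Taylor terms of degree two to four are
\begin{gather*}
W_j^{(2)}=\tfrac12(z_\parallel^2-\kappa z_\perp^2),\qquad W_j^{(3)}=-\tfrac1{12}z_\parallel^3+b\,z_\parallel z_\perp^2,\\
W_j^{(4)}=-\tfrac1{96}z_\parallel^4-\big(\tfrac h8+\tfrac{h^2}2+\tfrac{h^3}3\big)z_\parallel^2z_\perp^2+\big(\tfrac{h^2}8+\tfrac{h^3}{12}\big)z_\perp^4 .
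\end{gather*}
Let $C_j$ and $W_j'''$ be the second and third derivatives at $0$, so that
\begin{equation}\label{W3}
W_j'''[z,v,v']=-\tfrac12z_\parallel v_\parallel v'_\parallel+2b\,(z_\parallel v_\perp v'_\perp+z_\perp v_\parallel v'_\perp+z_\perp v_\perp v'_\parallel).
\end{equation}
Define symmetric, complex multilinear maps by $Q_j(z,z)=\nabla W_j^{(3)}(z)$, $Q=\sum_jQ_j$ and $P(z,z,z)=\sum_j\nabla W_j^{(4)}(z)$. Summing over the three directions gives
\begin{equation}\label{QP}
Q(z,z)=-\tfrac3{16}(1+12b)\,(z_1^2-z_2^2,\,-2z_1z_2),\qquad
P(z,z,z)=-\tfrac1{64}(3+12h+12h^2+8h^3)\,(z\cdot z)\,z .
\end{equation}
The tensors $\sum_je_j^{\otimes2}$ and $\sum_je_j^{\otimes4}$ are isotropic. Hence, for any $2\times2$ matrix $F$,
\begin{equation}\label{iso}
3\sum_jW_j'''[Fe_j,v,v']=-\nu\,v\cdot\big((\operatorname{tr}F)I+F+F^{\mathsf T}\big)v',\qquad \nu=\tfrac9{16}(1-4b).
\end{equation}
The linearization of \eqref{model} is $\ddot u+Lu=0$, where $L=\sum_jD_j^*C_jD_j$.

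Besides $\ell^2$ and $\ell^\infty$, we use the Banach algebra $\B\subset\ell^\infty$ of Fourier transforms of finite measures on the Brillouin torus, normed by total variation. For $f\in H^2(\R^2)$ and $0<\e\le1$,
\begin{equation}\label{sample}
\|f(\e\,\cdot)\|_\B+\e\|f(\e\,\cdot)\|_{\ell^2}\le C\|f\|_{H^2}.
\end{equation}
We write $H^\infty=\bigcap_sH^s(\R^2)$ and $\langle\xi\rangle=1+|\xi|$. On the torus, $|k|$ is the distance to $0$. Constants $c,C>0$ do not depend on $\e$.

\section{Dispersion Relation, Dirac Points and Resonant Decay}\label{sec:disp}

The symbol of $L$ is $\sum_js_jC_j$ with $s_j=2-2\cos(k\cdot e_j)$. Its eigenvalues are
\[
\omega_\pm^2=\frac{\omega_0^2}9\,(S\pm\rho\tilde S),\qquad S=\sum_js_j,\qquad \tilde S=\Big|\sum_js_je^{2i\vartheta_j}\Big| .
\]
Let $K=(4\pi/3,0)$. Then $e^{iK\cdot e_j}=e^{-2\pi i/3}$ for all $j$, so $\Gamma=\{0,\pm K\}$ is a subgroup of the torus. Put $z_j=e^{ik\cdot e_j}$ and $f=\sum_jz_j=f_1+if_2$. Since $z_1z_2z_3=1$, we have $\sum_jz_j^2=f^2-2\bar f$, and therefore
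\[
S=2(3-f_1),\qquad \tilde S^2=\tfrac12\Big(3\sum_js_j^2-S^2\Big)=(3-f_1)^2-3f_2^2 .
\]
Define $r_0(k)=\frac13|1+z_1+z_1z_2|$ and $r_l(k)=r_0(k+lK)$. Then $9r_0^2=3+2f_1$ and $9r_{1,2}^2=3-f_1\pm\sqrt3f_2$. Consequently
\begin{equation}\label{disp}
\omega_\pm^2(k)=\omega_0^2\,(r_1^2+r_2^2\pm\rho\,r_1r_2),\qquad r_0^2+r_1^2+r_2^2=1,
\end{equation}
and the shift $k\mapsto k+K$ permutes the $r_l$ cyclically.

The $r_l$ are Lipschitz, and the quadratic forms in \eqref{disp} are positive definite. Thus $\omega_\pm$ are Lipschitz, comparable to $\sqrt S$ and hence to $|k|$, and smaller than $\sqrt2\,\omega_0$. Expanding the symbol at $0$ and at $K$ recovers the cones found in~\cite{CKAM}. Up to $O(|k|^2)$, we have $\omega_-(k)=c_T|k|$, $\omega_+(k)=c_L|k|$ and $\omega_\pm(K+k)=\omega_0\pm c_D|k|$, where
\[
c_T^2=\frac{\omega_0^2(2-\rho)}{12},\qquad c_L^2=\frac{\omega_0^2(2+\rho)}{12},\qquad c_D^2=\frac{\omega_0^2\rho^2}{48}.
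\]
In particular, $c_D<c_T<c_L$ when $\rho^2\le3/2$.

\subsection{Absence of decay for weak precompression}

\noindent\textbf{Lemma 1.} \emph{If $\rho^2<3/2$, then $\omega_-(k)+\omega_-(k\pm K)-\omega_0\ge c\min(|k|,|k\pm K|)$ for all $k$.}

\medskip\noindent\emph{Proof.} Since $\omega_-$ is even, it suffices to take the upper sign. Near $k=0$ the left side is $(c_T-c_D)|k|+O(|k|^2)$, and the point $k=-K$ is symmetric to it. By compactness, it remains to prove positivity for $k\ne0,-K$, which is the set where $r_2>0$. Put
\[
a=\frac{r_1}{r_2}-\frac\rho2,\qquad a'=\frac{r_0}{r_2}-\frac\rho2,\qquad \sigma=\frac{a+a'}2,\qquad q=\sqrt{1-\rho^2/4}.
\]
By \eqref{disp} and the identity $(a^2+q^2)(a'^2+q^2)=(q^2-aa')^2+4q^2\sigma^2$,
\[
J:=\frac{(\omega_-(k)+\omega_-(k+K))^2-\omega_0^2}{\omega_0^2r_2^2}=1-\rho^2-2\rho\sigma+2\sqrt{(q^2-aa')^2+4q^2\sigma^2}.
\]
If $|\sigma|\le q$, then $aa'\le\sigma^2\le q^2$, so the square root is at least $q^2+\sigma^2$. This gives
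\begin{equation}\label{J}
J\ge3-2\rho^2+2(\sigma-\rho/2)^2 .
\end{equation}
If $|\sigma|\ge q$, the square root is at least $2q|\sigma|$. Since $2q>\rho$, we obtain $J\ge1-\rho^2+(4q-2\rho)q$, which is the right side of \eqref{J} at $\sigma=q$. In both cases $J\ge3-2\rho^2>0$. \hfill$\square$

\subsection{Subharmonic decay for strong precompression}

\noindent\textbf{Lemma 2.} \emph{If $\rho^2\ge3/2$, there are $k_1,k_2\notin\Gamma$ with $k_1+k_2=K$ and $\omega_-(k_1)=\omega_-(k_2)=\omega_0/2$. Their real unit eigenvectors $v_1,v_2$ satisfy}
\begin{equation}\label{coupling}
\sum_j(e^{-ik_1\cdot e_j}-1)(e^{-ik_2\cdot e_j}-1)\,W_j'''[z,v_1,v_2]=e^{i\pi/3}\,g\cdot z,\qquad g\in\R^2\setminus\{0\}.
\end{equation}

\noindent\emph{Proof.} For $0<\lambda\le2$ choose $y$ with $\cos y=(5\lambda^2-2)/(4\lambda^2+2)$, and let $k_{1,2}=(2\pi/3,\pm2y/\sqrt3)$. At both points,
\[
S=7-2\cos y=\frac{9(\lambda^2+1)}{2\lambda^2+1},\qquad \tilde S=|1+\cos y+3i\sin y|=\frac{9\lambda}{2\lambda^2+1}.
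\]
As $\tilde S\neq0$, these points are not in $\Gamma$. The condition $\omega_-=\omega_0/2$ reads $2\lambda^2-4\rho\lambda+3=0$. We take the root $\lambda=\rho-\sqrt{\rho^2-3/2}$, which lies in $(0,\sqrt{3/2}\,]$.

The eigenvectors are $v_{1,2}=(\cos\phi,\pm\sin\phi)$ with $\cos2\phi=-(1+\cos y)/\tilde S=-\lambda/2$. The prefactors in \eqref{coupling} are $3e^{i\pi/3}$ for $j=1$ and $(1-2\cos y)e^{i\pi/3}$ for $j=2,3$, so $g$ is real. By \eqref{W3},
\[
W_1'''[e_1,v_1,v_2]=-\frac{2-\lambda}8-\frac{b(2+\lambda)}2,\qquad W_{2,3}'''[e_1,v_1,v_2]=-\frac{1+\lambda}{16}-\frac{b(7-\lambda)}4 .
\]
Using $1-2\cos y=3(1-\lambda^2)/(2\lambda^2+1)$, we find
\[
g\cdot e_1=-\frac9{8(2\lambda^2+1)}\Big[(1+\lambda^2-\lambda^3)+4b\,(3-\lambda^2+\lambda^3)\Big].
\]
This is negative, because $|\lambda^3-\lambda^2|<1$ on $(0,\sqrt{3/2}\,]$. \hfill$\square$

\medskip
Rotation by $2\pi/3$ permutes the $e_j$ and fixes $K$ on the torus. It therefore produces two more triads, with $g$ rotated accordingly. For each $z\in\C^2$, at least one of the three triads has $|g\cdot z|\ge|g||z|/\sqrt2$.

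\section{Derivation of a Nonlinear Dirac System}\label{sec:dirac}

Let $X=\e x$, $T=\e t$, $\theta=\omega_0t$ and $E=e^{iK\cdot x}$. Since $E^3=1$, the ansatz
\begin{equation}\label{ansatz}
u=\sum_{n\ge0}\e^{n/2}B_n(X,T,\theta)+\sum_{n\ge1}\e^{n/2}\big(Z_n(X,T,\theta)E+c.c.\big)
\end{equation}
is closed under the nonlinearity. The profiles are trigonometric polynomials in $\theta$. The leading ones are a real mean displacement $B_0=B(X,T)$ and
\[
Z_1=Z=A_+(X,T)e^{-i\theta}+A_-(X,T)e^{i\theta},\qquad A_\pm\in\C^2 .
\]
Both Dirac points $\pm K$ may thus be excited. We write $A=(A_+,A_-)$ and $\pa_j=e_j\cdot\nabla_X$. On the $E$ component, $D_j$ acts to leading order as $\zeta=e^{-2\pi i/3}-1$, where $|\zeta|^2=3$ and $\bar\zeta^3=3\sqrt3\,i$. On the same component, $L$ acts as
\[
\omega_0^2+i\sqrt3\,\e\sum_jC_j\pa_j+O(\e^2)=\omega_0^2+2i\e\omega_0c_D\mathcal D+O(\e^2),\qquad
\mathcal D=\begin{pmatrix}\pa_{X_1}&-\pa_{X_2}\\-\pa_{X_2}&-\pa_{X_1}\end{pmatrix}.
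\]
At order $\e$, the $E$ component of \eqref{model} is $\omega_0^2(\pa_\theta^2+1)Z_2+3\sqrt3\,i\,Q(\bar Z,\bar Z)=0$. Up to the harmonics $e^{\pm i\theta}$, this gives
\[
\bar Z_2=\frac{3\sqrt3\,i}{\omega_0^2}\Big[2Q(A_+,A_-)-\tfrac13Q(A_+,A_+)e^{-2i\theta}-\tfrac13Q(A_-,A_-)e^{2i\theta}\Big].
\]
At order $\e^{3/2}$, the $E$ component is
\[
\omega_0^2(\pa_\theta^2+1)Z_3+2\omega_0\pa_\theta\pa_TZ+2i\omega_0c_D\mathcal DZ+6\sum_jQ_j(\pa_jB,Z)+6\sqrt3\,i\,Q(\bar Z,\bar Z_2)+27P(Z,Z,\bar Z)=0 .
\]
At order $\e^2$, the $\theta$ average of the mean component is
\[
\pa_T^2B=\sum_j\pa_j\Big[C_j\pa_jB+6\sum_\pm Q_j(A_\pm,\bar A_\pm)\Big].
\]
Taking the harmonics $e^{\mp i\theta}$ of the former equation, and using \eqref{iso} in both, we arrive at
\begin{subequations}\label{DL}
\begin{align}
2i\omega_0(\mp\pa_T+c_D\mathcal D)A_\pm&=\nu\big((\dv B)I+\nabla B+\nabla B^{\mathsf T}\big)A_\pm-\mathcal C_\pm,\label{DLa}\\
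\pa_T^2B-c_T^2\Delta B-(c_L^2-c_T^2)\nabla\dv B&=-\nu\sum_\pm\dv\big(|A_\pm|^2I+2\re A_\pm\otimes\bar A_\pm\big).\label{DLb}
\end{align}
\end{subequations}
With $Q$ and $P$ given by \eqref{QP}, the cubic terms are
\[
\mathcal C_\pm=27P(A_\pm,A_\pm,\bar A_\pm)+54P(A_\pm,A_\mp,\bar A_\mp)+\frac{18}{\omega_0^2}Q\big(\bar A_\pm,Q(A_\pm,A_\pm)\big)-\frac{108}{\omega_0^2}Q\big(\bar A_\mp,Q(A_+,A_-)\big).
\]
The linear part of \eqref{DLa} is the Dirac system of~\cite{CKAM}, up to sign conventions.

We prescribe $(A,B,\pa_TB)=(A^0,B^0,B^1)\in H^\infty$ at $T=0$. The corresponding lattice data, which need no corrector terms, are
\begin{equation}\label{data}
\begin{aligned}
u(x,0)&=B^0(\e x)+\sqrt\e\,\big[(A^0_++A^0_-)(\e x)E+c.c.\big]+p_0(x),\\
\dot u(x,0)&=\e B^1(\e x)+\sqrt\e\,\big[-i\omega_0(A^0_+-A^0_-)(\e x)E+c.c.\big]+p_1(x).
\end{aligned}
\end{equation}
Here $p=(p_0,p_1)\in\ell^2$ is a perturbation. We will compare the velocities and strains $\w[u]=(\dot u,D_1u,D_2u,D_3u)$ with the prediction
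\[
\w_A=\sqrt\e\,(\omega_0\pa_\theta Z,\ \zeta Z,\ \zeta Z,\ \zeta Z)\,E+c.c.
\]
This prediction is $O(\e^{1/2})$ in $\ell^\infty$ and $O(\e^{-1/2})$ in $\ell^2$.

\subsection{Well-posedness and the outer swell}\label{sec:wp}

We use a standard result~\cite{Met}. Consider a first order quasilinear system with smooth coefficients and $0$ as a solution. Suppose its principal symbol is diagonalizable, with real eigenvalues of constant multiplicity for $\xi\ne0$. Then $H^\infty$ data give a unique local solution, smooth in time with values in $H^\infty$. Linear systems with such a symbol, whose coefficients are bounded with all derivatives, are solvable in $H^\infty$ on the whole time interval.

Write \eqref{DL} in the variables $(A,\nabla B,\pa_TB)$. The right side of \eqref{DLa} is then of order zero, so the principal symbol is block triangular. Its Dirac block is symmetric, with eigenvalues $\pm c_D|\xi|$. Its elastic block has the simple eigenvalues $\pm c_T|\xi|$, $\pm c_L|\xi|$ and a two-dimensional kernel. For $\delta<\delta_c$ the two spectra are disjoint, so the symbol is diagonalizable. Hence \eqref{DL} has a unique solution in $C^\infty([0,T_0];H^\infty)$ for some $T_0>0$.

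The mean field cannot be dropped. Let $\delta<\delta_c$, so that $\nu>0$. Suppose that $B^0=B^1=0$ and that $A^0$ is supported in $|X|\le X_0$. The product of $\bar A_\pm$ with the right side of \eqref{DLa} is real, so $|A_\pm|^2$ obeys a conservation law whose flux has modulus at most $c_D|A_\pm|^2$. Thus $\|A\|_{L^2}$ is constant, and $A$ stays in $|X|\le X_0+c_DT$. The field $B$ is confined only to the larger cone $|X|\le X_0+c_LT$. Multiplying \eqref{DLb} by $X$ and integrating gives
\begin{equation}\label{swell}
\int X\cdot B\,dX=2\nu\,\|A^0\|_{L^2}^2\,T^2 .
\end{equation}
So the packet drives a non-oscillatory displacement which is outward on average and whose wave speeds exceed that of the rings. These are the qualitative features of the swell observed in~\cite{CKAM}.

\subsection{Higher order approximations}

Let $\mathrm{Res}(u)$ denote the left side of \eqref{model}.

\medskip\noindent\textbf{Lemma 3.} \emph{Fix $N$. Let $\delta<\delta_c$ and let $(A,B)\in C^\infty([0,T_0];H^\infty)$ solve \eqref{DL}. There is a truncation $u_a$ of \eqref{ansatz}, with $H^\infty$ profiles, such that $\mathrm{Res}(u_a)=O(\e^N)$ for $0\le t\le T_0/\e$, and such that $u_a$ satisfies \eqref{data} with $p=O(\e^N)$. Both bounds hold in $\ell^2$ and in $\B$. For any $\delta<d/3$ and any $H^\infty$ data, the same holds for $0\le t\le\e^{-3/4}$, with profiles that are polynomials in $T$.}

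\medskip\noindent\emph{Proof.} At order $\e^{m/2}$, the two components of \eqref{model} have the form
\begin{align*}
\omega_0^2(\pa_\theta^2+1)Z_m&=F_m(Z_1,\dots,Z_{m-1};B_0,\dots,B_{m-3}),\\
\omega_0^2\pa_\theta^2B_m+2\omega_0\pa_\theta\pa_TB_{m-2}+\pa_T^2B_{m-4}&=G_m(Z_1,\dots,Z_{m-3};B_0,\dots,B_{m-4}),
\end{align*}
with $G_m=0$ for $m\le3$. The ranges of the indices follow because $D_j$ and $D_j^*$ each contribute a factor $\e$ on the mean component.

Call the $e^{\pm i\theta}$ harmonics of $Z_{n+1}$ and the $\theta$ average of $B_n$ the unknowns of level $n$. The other harmonics of $Z_m$ are given explicitly by the levels $\le m-2$, and those of $B_m$ by the levels $\le m-4$. Level $n$ is determined by the $e^{\pm i\theta}$ harmonics of the first equation at $m=n+3$ and the average of the second at $m=n+4$. Level $n+1$ does not enter these conditions. Indeed, it appears only through $Q(\bar Z_1,\bar Z_{n+2})$, where it produces even harmonics.

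For $n=0$ the conditions are \eqref{DL}. For $n\ge1$ they are linear in the level $n$ unknowns: the only quadratic occurrence is $Q(\bar Z_2,\bar Z_2)$ for $n=1$, and it again produces even harmonics. The principal part is that of \eqref{DL} linearized at $(A,B)$. These linear systems are therefore solvable on $[0,T_0]$, by Sec.~\ref{sec:wp}. Their initial values are fixed by requiring, at $T=\theta=0$,
\[
Z_{n+1}=0,\qquad \omega_0\pa_\theta Z_{n+1}+\pa_TZ_{n-1}=0,\qquad B_n=0,\qquad \pa_TB_n+\omega_0\pa_\theta B_{n+2}=0,
\]
where $Z_0=0$. This matches \eqref{data} with $p=0$ order by order. We truncate at high order and apply Taylor's formula and \eqref{sample}.

For the last statement, solve the same hierarchy in formal power series in $T$ with $H^\infty$ coefficients. This is always possible, since each equation is solved for its highest $T$ derivative. Truncation at high degree leaves errors $O(\e^N)$ for $T\le\e^{1/4}$. \hfill$\square$

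\section{The transition between nonlinear conical propagation and its breakdown}\label{sec:trans}

\subsection{Validity below the threshold}

\noindent\textbf{Theorem 1.} \emph{Let $0<\delta<\delta_c$, and let $(A,B)\in C^\infty([0,T_0];H^\infty)$ be any solution of \eqref{DL}. There are $C,\e_0>0$ such that the following holds for $\e<\e_0$ and $\|p\|_{\ell^2}\le\e^2$. The solution of \eqref{model}, \eqref{data} exists for $0\le t\le T_0/\e$, and on this interval}
\[
\|\w[u]-\w_A\|_{\ell^\infty}+\e\|\w[u]-\w_A\|_{\ell^2}\le C\e,\qquad \|u-B(\e\,\cdot,\e t)\|_{\ell^\infty}\le C\sqrt\e .
\]
\emph{Thus velocities and strains are described with relative error $O(\sqrt\e)$.}

\medskip
The proof builds a normal form into the energy, in the spirit of~\cite{Shatah,HITW}. We start from the wave action rather than the mechanical energy. With this choice only decay resonances matter, and no smoothness of the eigenvectors is needed.

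\medskip\noindent\emph{Proof. Step 1: the error equation.} Take $u_a$ from Lemma 3 with $N=3$, and let $R=u-u_a$. Put
\[
\Omega=(L+\e^2)^{1/2},\qquad \psi=\Omega^{1/2}R+i\Omega^{-1/2}\dot R,\qquad m(k)=(\e+|k|)^{1/2}.
\]
The symbol of $D_j\Omega^{-1/2}$ is bounded by $Cm(k)$, and $\|\Omega^{-1}\|\le\e^{-1}$. Define the real self-adjoint operators
\begin{equation}\label{V}
V=\sqrt\e\sum_jD_j^*\,W_j'''[\zeta ZE+c.c.]\,D_j,\qquad G=\Omega^{-1/2}V\Omega^{-1/2}.
\end{equation}
Since $D_ju_a=\sqrt\e(\zeta ZE+c.c.)+O(\e)$ in $\ell^\infty$, we obtain, with $\ell^2$ norms and for small $\|\psi\|$,
\begin{equation}\label{psi}
\dot\psi=-i\Omega\psi-iG\re\psi+F,\qquad \|F\|\le C\big(\e\|\psi\|+\|\psi\|^2+\e^{5/2}\big).
\end{equation}
Moreover $\|\psi(0)\|\le C\e^{3/2}$. By self-adjointness,
\begin{equation}\label{action}
\frac d{dt}\|\psi\|^2=\re\langle\psi,-iG\bar\psi\rangle+2\re\langle\psi,F\rangle .
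\end{equation}

Expand the Fourier transforms of $\psi$ and $\bar\psi$ in a measurable orthonormal eigenbasis of $L(k)$. This gives four components $\psi_\alpha(k)$, whose free evolution is $e^{-i\omega_\alpha t}$. Here $\omega_\alpha=(\omega_\pm^2+\e^2)^{1/2}$ for the components of $\psi$, with the opposite sign for those of $\bar\psi$. The term $G$ contributes to $\dot\psi_\alpha(k)$ a sum of terms
\begin{equation}\label{g}
e^{-in\theta}\int_{\R^2}g(k,\xi,T)\,\psi_\beta(k')\,d\xi,\qquad k'=k-lK-\e\xi,\qquad |g|+|\pa_Tg|\le C\sqrt\e\,m(k)m(k')\,a(\xi,T),
\end{equation}
with $l,n=\pm1$. The majorant $a$ is the sum of $|\hat A|+|\pa_T\hat A|$ at $\pm\xi$, so $\int\langle\xi\rangle^2a\,d\xi\le C$.

We consider quadratic forms
\[
\mathcal F[q]=\re\,e^{-in\theta}\iint\overline{\psi_\alpha(k)}\,q(k,\xi,T)\,\psi_\beta(k')\,dk\,d\xi,\qquad k'=k-lK-\e\xi,
\]
where finite sums over $\alpha,\beta$ and the integers $l,n$ are understood. By the Cauchy--Schwarz inequality, $|\mathcal F[q]|\le C[q]\,\|\psi\|^2$ with $[q]=\int\sup_k|q|\,d\xi$. Along \eqref{psi},
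\begin{equation}\label{dF}
\frac d{dt}\mathcal F[q]=\mathcal F[i\Phi q]+\e\mathcal F[\pa_Tq]+\mathcal F[q^\sharp]+O\big([q]\,\|\psi\|\,\|F\|\big),\qquad \Phi=\omega_\alpha(k)-\omega_\beta(k')-n\omega_0 .
\end{equation}
The kernel $q^\sharp$ results from inserting \eqref{g} into either factor. It is a convolution of $q$ and $g$ in $\xi$, and $[q^\sharp]\le C\sqrt\e\,[q]$. All kernel bounds below also hold for the $T$ derivatives of the kernels.

\medskip\noindent\emph{Step 2: the first correction.} The first term on the right of \eqref{action} is a form $\mathcal F[q_0]$ with $l,n=\pm1$ and $\omega_\alpha>0>\omega_\beta$. It satisfies $|q_0|\le C\sqrt\e\,m_*a$, where $m_*=\min(m(k),m(k'))$. By Lemma 1 and the Lipschitz continuity of $\omega_-$,
\[
\Phi\ge\omega_-(k)+\omega_-(k')-\omega_0\ge c\min(|k|,|k'|)-C\e|\xi| .
\]
Hence $m_*^2\le C\langle\xi\rangle(|\Phi|+\e)$. For a constant $M\ge1$, set $q_1=q_0/(M\e-i\Phi)$. Then $i\Phi q_1=-q_0+M\e q_1$. The modulus of the denominator is at least $M\e$ and at least $cm_*^2/\langle\xi\rangle$, hence also at least their geometric mean. Therefore
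\begin{equation}\label{q1}
|q_1|\le C\langle\xi\rangle\,a\,\min\big(M^{-1/2},\ \sqrt\e/m_*\big).
\end{equation}
Fix $M$ so large that $|\mathcal F[q_1]|\le\frac14\|\psi\|^2$.

\medskip\noindent\emph{Step 3: the second correction.} The form $\mathcal F[q_1^\sharp]$ has $n\in\{0,\pm2\}$. Each of its terms involves three wavenumbers: $q_1$ links $k_1$ to $k_2$, and $g$ links $k_2$ to $k_3$. The two factors of $\psi$ are evaluated at $k_1$ and $k_3$. Their difference lies within $\e|\xi''|$ of $\Gamma$, where $\xi''=\xi\pm\xi'$ is the variable of the new kernel. By \eqref{g} and \eqref{q1}, the integrand of the convolution is bounded by
\[
C\e\,\langle\xi\rangle\,a(\xi)\,a(\xi')\,\Xi,\qquad \Xi=\frac{m(k_2)\,m(k_3)}{\min(m(k_1),m(k_2))}\le C\Big(1+\frac{m(k_3)}{m(k_1)}\Big).
\]
Fix a small $d_0>0$, and let $\Sigma$ be the set where $|k_1|\le d_0$, $\e|\xi''|\le d_0$ and $|k_3|\ge|K|/2$. Off $\Sigma$ we have $\Xi^2\le C\langle\xi''\rangle$, by the following three cases.
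\begin{itemize}
\item If $|k_1|>d_0$, then $m(k_1)^2\ge d_0$.
\item If $\e|\xi''|>d_0$, then $m(k_1)^2\langle\xi''\rangle\ge d_0$.
\item Otherwise $k_3$ is within $2d_0$ of $\Gamma$ and $|k_3|<|K|/2$. Then $|k_3|\le|k_1|+\e|\xi''|$.
\end{itemize}
Hence $[(1-\mathbf 1_\Sigma)q_1^\sharp]\le C\e$.

On $\Sigma$, the point $k_3$ is within $2d_0$ of $\pm K$. Up to $O(d_0+\e)$, one frequency in $\Phi$ is then $0$ and the other is $\pm\omega_0$. Since $n$ is even, $|\Phi|\ge\omega_0/2$. We may thus set $q_2=-\mathbf 1_\Sigma q_1^\sharp/(i\Phi)$, which satisfies $[q_2]\le C\sqrt\e$ and $[q_2^\sharp]\le C\e$.

\medskip\noindent\emph{Step 4: conclusion.} For small $\e$, the quantity $\mathcal E=\|\psi\|^2+\mathcal F[q_1]+\mathcal F[q_2]$ lies between $\frac12\|\psi\|^2$ and $2\|\psi\|^2$. In its derivative, computed from \eqref{action} and \eqref{dF}, the kernels $q_0$ and $\mathbf 1_\Sigma q_1^\sharp$ cancel. What remains is
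\[
\dot{\mathcal E}\le C\big(\e\mathcal E+\mathcal E^{3/2}+\e^{5/2}\mathcal E^{1/2}\big),\qquad \mathcal E(0)\le C\e^3 .
\]
As long as $\mathcal E\le\e^2$, Gronwall's inequality gives $\mathcal E\le C\e^3$ for $t\le T_0/\e$. By continuity this bound holds on the whole interval. Thus $\|\w[R]\|_{\ell^2}\le C\e^{3/2}$ and $\|R\|_{\ell^2}\le C\e$. By \eqref{sample}, $u_a$ itself satisfies the estimates of the theorem, and so does $u$. \hfill$\square$

\subsection{Breakdown at and above the threshold}

\noindent\textbf{Theorem 2.} \emph{Let $\delta_c\le\delta<d/3$, and let $(A^0,B^0,B^1)\in H^\infty$ with $A^0\not\equiv0$. There is $c_*>0$ with the following property. For every $N$ and all small $\e$, there is a perturbation with $\|p\|_{\ell^2}\le\e^N$ such that the solution of \eqref{model}, \eqref{data} exists, with strains $O(\sqrt\e)$, up to a time $t_\e=C_N\,\e^{-1/2}\log(1/\e)$. At that time,}
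\[
\|\w[u]-\w_A\|_{\ell^\infty}\ge c_*\,\e^{1/2},\qquad \|\w[u]-\w_A\|_{\ell^2}\ge c_*\,\e^{-1/2}.
\]
\emph{Here $A\in C([0,T_0];H^2)$ is any fixed function with $A(0)=A^0$, and $\e$ is small depending on $N$ and $A$.}

\medskip
The relative error is thus of order one at a slow time $\e t_\e\to0$. This excludes \eqref{DL}, and any other evolution law for $A$ on the time scale $T$, as a robust description. The mechanism and the logarithmic time are those of~\cite{Schneider,LT}, and the nonlinear bootstrap follows the pattern of~\cite{GS}. To reach a fixed fraction of the energy, we seed many small regions so that they all saturate at the same time.

Set $\mu=\e^{5/8}$ and $\Omega_\mu=(L+\mu^2)^{1/2}$, and define
\[
\tn R=\|\w[R]\|_\B+\mu\|R\|_\B .
\]
Uniformly in $\e$, this is equivalent to the $\B$ norm of $Y=(\Omega_\mu R,\dot R)$. We first treat constant envelopes.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $\rho^2\ge3/2$, and let $V$ be given by \eqref{V} with a constant $A$ in a compact subset of $\C^4\setminus\{0\}$. For small $\e$ there is $\gamma\in[c\sqrt\e,C\sqrt\e]$ such that all solutions of $\ddot R+LR+VR=0$ obey}
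\begin{equation}\label{upper}
\tn{R(t)}\le C\big(1+\sqrt\e\,(t-t')\big)^{11}e^{\gamma(t-t')}\,\tn{R(t')},\qquad t\ge t' .
\end{equation}
\emph{Moreover, some complex solution with Fourier support in a single coset $k+\Gamma$ satisfies $ce^{\gamma t}\le\tn{R(t)}\le Ce^{\gamma t}$. The constants are uniform in $A$.}

\medskip\noindent\emph{Proof.} On each coset $k+\Gamma$, the equation is a system for $Y\in\C^{12}$ with period $t_0=2\pi/\omega_0$. Its matrix is continuous in $k$, and is skew-Hermitian up to $O(\sqrt\e)$ uniformly in $k$. The monodromy matrix therefore satisfies $\mathcal M^*\mathcal M=I+O(\sqrt\e)$. Let $e^{\gamma t_0}$ be the maximum over $k$ of its spectral radius. Then $\gamma\le C\sqrt\e$, and a maximizing eigenvector gives the special solution.

For the lower bound on $\gamma$, write $V=\sqrt\e\,(V_1e^{-i\theta}+V_1^*e^{i\theta})$. Consider the coset containing the points $k_1$ and $-k_2$ of Lemma 2, in the coordinates $(R,\dot R)$. Its frequencies lie in $(0,3\omega_0/2)$. So for $V=0$ the multiplier $-1$ is semisimple, and it comes exactly from the modes of frequency $\omega_0/2$. Let $\Pi$ project onto these modes, and write them as $\alpha e^{-i\theta/2}+\beta e^{i\theta/2}$. We apply variation of constants and the reduction of a semisimple eigenvalue~\cite{Kato}. The multipliers near $-1$ are then the eigenvalues of
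\[
-I-\frac{t_0\sqrt\e}{\omega_0}\begin{pmatrix}0&-i\Pi V_1\Pi\\ i\Pi V_1^*\Pi&0\end{pmatrix}+O(\e).
\]
The block matrix is Hermitian, with largest eigenvalue $\|\Pi V_1\Pi\|$. By \eqref{coupling}, the entry of $V_1$ from the mode $(-k_2,v_2)$ to the mode $(k_1,v_1)$ has modulus $\sqrt3\,|g\cdot A_+|$. On the opposite coset, the entry from $(k_2,v_2)$ to $(-k_1,v_1)$ has modulus $\sqrt3\,|g\cdot A_-|$. Choosing the best of the rotated triads gives $\gamma\ge c\sqrt\e\,|A|-C\e$.

It remains to prove \eqref{upper}. Bring $\mathcal M$ to upper triangular form $U$ by a unitary change of basis. Since $U^*=U^{-1}+O(\sqrt\e)$ and $U^{-1}$ is upper triangular, the strictly upper part of $U$ is $O(\sqrt\e)$. In the expansion of $U^n$, every product containing this part twelve or more times vanishes. Hence $\|\mathcal M^n\|\le C(1+n\sqrt\e)^{11}e^{n\gamma t_0}$, uniformly in $k$. The propagator acts on $\B$ as a matrix multiplier, so \eqref{upper} follows. \hfill$\square$

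\medskip\noindent\emph{Proof of Theorem 2.} Choose a disc $\mathcal O\subset\R^2$ on which $|A^0|$ is bounded below. Take $C_N$ so large that $e^{-\gamma t_\e}\le\e^{N+2}$ for all the rates $\gamma$ of Lemma 4 with $A\in A^0(\overline{\mathcal O})$. Constants not absorbed into $o(1)$ terms below are independent of $N$ and of the small parameter $\eta$ introduced in Step 2.

\medskip\noindent\emph{Step 1: the unperturbed solution.} Let $u_0$ solve \eqref{model}, \eqref{data} with $p=0$. Take $u_a$ from the last part of Lemma 3, with an order $N'$. The free flow with frequency $\Omega_\mu$ preserves $\|Y\|_\B$. So the variable $Y$ associated with $u_0-u_a$ obeys
\[
\|Y(t)\|_\B\le O(\e^{N'-1})+C\int_0^t\big(\sqrt\e\,\|Y\|_\B+\|Y\|_\B^2\big)\,dt' .
\]
For $N'$ large, Gronwall's inequality gives $\|Y\|_\B\le\e$ on $[0,t_\e]$. Since $\e t_\e\le\e^{1/4}$, it follows that
\begin{equation}\label{bg}
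\|\w[u_0]-\w_{A^0}\|_\B=O(\e^{3/4}),\qquad 0\le t\le t_\e .
\end{equation}
The difference $R=u-u_0$ solves
\begin{equation}\label{Req}
\ddot R+LR+\sum_jD_j^*\big[M_jD_jR+\mathcal N_j(D_jR)\big]=0,\qquad M_j=W_j''(D_ju_0)-C_j .
\end{equation}
By analyticity, $\|\mathcal N_j(z)\|_\B\le C\|z\|_\B^2$ for small $z$.

\medskip\noindent\emph{Step 2: the perturbation.} Let $r=\e^{-3/4}$. Choose sites $x_i$ with $\e x_i\in\mathcal O$, at mutual distance at least $7r$, whose number is comparable to $(\e r)^{-2}$. Apply Lemma 4 with $A=A^0(\e x_i)$, and let $\gamma_i$ be the rate. Put
\[
a_i(t)=\eta\sqrt\e\,e^{\gamma_i(t-t_\e)},
\]
and let $\tilde R_i$ be $a_i(0)$ times the special solution. Integrating its velocity shows that
\[
\mu\|\tilde R_i(t_\e)\|_\B\le C\big(e^{-\gamma_it_\e}+\mu/\gamma_i\big)\eta\sqrt\e=o(\sqrt\e).
\]
Hence $\|\w[\tilde R_i](t_\e)\|_\B\ge c\eta\sqrt\e$. The modulus of $\w[\tilde R_i]$ is constant on each of the three sublattices where $E$ is constant. Its mean square over them is the sum of the squared moduli of its three Fourier coefficients. Therefore either the real or the imaginary part of $\tilde R_i$, which we call $R_i$, satisfies
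\begin{equation}\label{seed}
\tn{R_i(t)}\le Ca_i(t),\qquad \sum_{|x-x_i|\le r}|\w[R_i](x,t_\e)|^2\ge c\,\eta^2\e\,r^2 .
\end{equation}
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on the unit disc and supported in the disc of radius $2$. Put $\chi_i=\chi((x-x_i)/r)$ and
\[
p=\sum_i\chi_i\,(R_i,\dot R_i)\big|_{t=0}.
\]
Then $\|p\|_{\ell^2}\le C\e^{-1}\mu^{-1}\e^{N+5/2}\le\e^N$.

\medskip\noindent\emph{Step 3: a local model at each site.} Let $y\in\Lambda$ with $|y-x_i|\le3r$, and put $\varphi=\chi(\mu(x-y))$. Let $M_j^0=\sqrt\e\,W_j'''[\zeta ZE+c.c.]$, formed with the constant envelope $A^0(\e x_i)$. Define $R^y$ as the solution of \eqref{Req} with $M_j$ replaced by $M_j^0+\varphi(M_j-M_j^0)$, and with the data
\[
\big[\chi_i(y)+\varphi\,(\chi_i-\chi_i(y))\big]\,(R_i,\dot R_i)\big|_{t=0}.
\]
By \eqref{bg}, and by \eqref{sample} in the variable $\mu(x-y)$, we have $\|\varphi(M_j-M_j^0)\|_\B=O(\e^{3/4})$. In the same variable, $\varphi\,(\chi_i-\chi_i(y))$ has $H^3$ norm at most $C/(\mu r)=C\e^{1/8}$. Multiplication by this function therefore has norm $O(\e^{1/8})$ with respect to $\tn\cdot$.

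Let $\Theta=R^y-\chi_i(y)R_i$, and write $U(t)=(1+\sqrt\e\,t)^{11}e^{\gamma_it}$. As long as $\tn\Theta\le a_i$, Duhamel's formula and \eqref{upper} give
\[
\tn{\Theta(t)}\le C\e^{1/8}U(t)\,a_i(0)+\int_0^tU(t-t')\big[O(\e^{3/4})\,a_i(t')+Ca_i(t')^2\big]\,dt' .
\]
The terms linear in $a_i$ are $O(\e^{1/8}\log^{12}(1/\e))\,a_i(t)$. The quadratic term is at most
\[
Ca_i(t)^2\int_0^\infty(1+\sqrt\e\,s)^{11}e^{-\gamma_is}\,ds\le C\eta\,a_i(t).
\]
For small $\eta$ and $\e$ the bootstrap closes, and
\begin{equation}\label{loc}
\tn{R^y(t)-\chi_i(y)R_i(t)}\le\big(C\eta+o(1)\big)\,a_i(t),\qquad 0\le t\le t_\e .
\end{equation}
If $y$ is farther than $3r$ from all the $x_i$, we set $R^y=0$, which solves \eqref{Req} exactly.

\medskip\noindent\emph{Step 4: return to the lattice.} The functions $R$ and $R^y$ have the same data and solve the same equation on $|x-y|\le\mu^{-1}-1$. Suppose that $\|\w[R]\|_{\ell^\infty}\le\sqrt\e$ up to a time $t\le t_\e$. In that region, $w=\w[R-R^y]$ vanishes initially and obeys
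\[
|\dot w(x)|\le C\max_{|x'-x|\le1}|w(x')| .
\]
Iterating this $n=\lfloor\mu^{-1}\rfloor-1$ times gives $|w(y,t)|\le(Ct)^n/n!\le2^{-n}$, because $\mu t_\e\to0$. Together with \eqref{loc}, this yields
\begin{equation}\label{final}
\Big\|\w[R](t)-\sum_i\chi_i\,\w[R_i](t)\Big\|_{\ell^\infty}\le\big(C\eta^2+o(1)\big)\sqrt\e .
\end{equation}
For small $\eta$ this implies $\|\w[R]\|_{\ell^\infty}\le\sqrt\e/2$. The force is uniformly Lipschitz for small strains. By continuity, the solution therefore exists and satisfies \eqref{final} up to $t_\e$.

The union of the discs $|x-x_i|\le r$ contains a number of sites comparable to $\e^{-2}$. By \eqref{seed} and \eqref{final}, the root mean square of $\w[R](t_\e)$ over this union is at least $(c\eta-C\eta^2-o(1))\sqrt\e$. Fix $\eta$ so small that $C\eta\le c/2$. Finally, \eqref{bg} and the continuity of $A$ at $T=0$ give $\|\w[u_0]-\w_A\|_{\ell^\infty}=o(\sqrt\e)$ at time $t_\e$. Both lower bounds follow. \hfill$\square$

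\section{Conclusions \& Future Challenges}\label{sec:end}

The nonlinear counterpart of the Dirac system of~\cite{CKAM} is the coupled system \eqref{DL}, in which the packet drives elastic waves and is deflected by their strain. Theorems 1 and 2 show that, within the range $0<\delta/d<1/3$, it is a robust description of the Hertzian lattice exactly when $\delta/d<(39-12\sqrt6)/73$. The value $\delta/d=0.1$ used for the diffraction simulations in~\cite{CKAM} lies on the stable side, as do the small overlaps typical of experiments.

Several questions remain. Theorem 2 concerns perturbed data, and does not decide whether exactly prepared analytic data follow \eqref{DL} above the threshold. Theorem 1 holds on any interval where the envelopes remain smooth, so it would be useful to know whether solutions of \eqref{DL} can blow up. The effect of dissipation and bead rotation on the threshold is also open, as is the strongly nonlinear regime in which contacts are lost.

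\end{document}
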